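\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\pv}{\operatorname{PV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\title{Uniform H\"older estimates and Harnack's inequality for non-divergence equations of fractional $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We consider viscosity solutions of equations of fractional $p$-Laplace type in which the kernel, the order $s$ and the exponent $p$ depend on $x$ in an arbitrary way. Assuming only $0<s_0\le s(x)<1$ and $1<p_0\le p(x)<\infty$, we prove an interior $C^{\kappa s_0}$ estimate. Both $\kappa$ and the constant depend only on the dimension, the ellipticity constants and $p_0$. This removes the restriction $p>1/(1-s)$ from the singular case of a theorem of Lindgren, and makes the estimate uniform as $s\to1$ and as $p\to\infty$, with an exponent of optimal order as $s\to0$. For constant exponents we prove a Harnack inequality that is uniform over all $s\in(0,1)$ and $p\ge p_0$. Examples show that the lower bounds on $s$ and $p$ cannot be dropped from the H\"older estimate.
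\end{abstract}

\section{Introduction}
This paper concerns the interior regularity of viscosity solutions of $Lu=f$, where
$$
Lu\,(x)=\pv\int_{\R^n}|u(x)-u(x+y)|^{p(x)-2}(u(x)-u(x+y))K(x,y)\,dy
$$
and $n\ge1$. The kernel has the form
\begin{equation}\label{eq:K}
K(x,y)=\frac{s(x)(1-s(x))\,a(x,y)}{|y|^{n+s(x)p(x)}},\qquad 0<\lambda\le a(x,y)=a(x,-y)\le\Lambda,
\end{equation}
with $a(x,\cdot)$ Borel, and the exponents satisfy
\begin{equation}\label{eq:E}
0<s_0\le s(x)<1,\qquad 1<p_0\le p(x)<\infty.
\end{equation}
Nothing else is assumed about the dependence on $x$. If $a$, $s$ and $p$ are constant, $L$ is a multiple of the fractional $p$-Laplacian. The factor $s(1-s)$ is the usual normalization for the limits $s\to0$ and $s\to1$, and is irrelevant when $f=0$.

We call a constant \emph{universal} if it depends only on $n,\lambda,\Lambda$ and $p_0$. In particular, universal constants do not depend on $s_0$. Our main result is the following. Viscosity solutions are defined in Section \ref{sec:visc}.

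\begin{thm}\label{thm:main}
Assume \eqref{eq:K} and \eqref{eq:E}. Let $F\ge0$ and let $u\in L^\infty(\R^n)$ satisfy
$$
-F^{p(x)-1}\le Lu\le F^{p(x)-1}\quad\text{in }B_2
$$
in the viscosity sense. Then
$$
\|u\|_{C^{\kappa s_0}(B_1)}\le C\left(\|u\|_{L^\infty(\R^n)}+F\right),
$$
where $\kappa\in(0,1)$ and $C$ are universal.
\end{thm}

For constant exponents the same method gives Harnack's inequality, with one constant for all $s\in(0,1)$ and all $p\ge p_0$.

\begin{thm}\label{thm:harnack}
In the setting of Theorem \ref{thm:main}, suppose that $s$ and $p$ are constant and that $u\ge0$ in $B_2$. Then, with $C$ universal,
$$
\sup_{B_1}u\le C\Big(\inf_{B_1}u+F+T\Big),\qquad T^{p-1}=s(1-s)\int_{\R^n\setminus B_2}\frac{u_-(z)^{p-1}}{|z|^{n+sp}}\,dz.
$$
\end{thm}

When $p$ is large everywhere, the exponent improves and one inequality suffices.

\begin{thm}\label{thm:large}
Assume \eqref{eq:K} and \eqref{eq:E}, and let $0<\alpha<s_0$. There are $p_*$ and $C$, depending only on $n,\lambda,\Lambda,\alpha$ and $s_0$, with the following property. If $p(x)\ge p_*$ and $u\in L^\infty(\R^n)$ satisfies $Lu\ge-F^{p(x)-1}$ in $B_2$ in the viscosity sense, then $\|u\|_{C^\alpha(B_1)}\le C(\|u\|_{L^\infty(\R^n)}+F)$.
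\end{thm}

These results are sharp in several respects, already for the homogeneous equation.

\begin{prop}\label{prop:sharp}
Let $\lambda<\Lambda$. Here a solution means a bounded viscosity solution of $Lu=0$ in $B_2$ for some kernel of the form \eqref{eq:K}.
\begin{itemize}
\item[(a)] If $s,p$ are constant and $sp/(p-1)<\alpha\le1$, there is a solution equal to $|x|^\alpha$ in $B_2$.
\item[(b)] For each $s\in(0,1)$ there are constant exponents $p_k\to1$ and solutions $u_k$ with $|u_k|\le2$ that are not equicontinuous at the origin.
\item[(c)] If $n\ge3$, $p=2$ and $s(x)$ may vary in $[1/2,1)$, there are solutions, positive in $\R^n$, with $\sup_{B_1}u/\inf_{B_1}u$ arbitrarily large.
\end{itemize}
\end{prop}

Thus both lower bounds in \eqref{eq:E} are needed in Theorem \ref{thm:main}. For constant exponents, the best H\"older exponent is comparable to $s$ as $s\to0$ and tends to $s$ as $p\to\infty$. We do not determine its exact value for fixed $s$ and $p$.

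\begin{rem}
In \cite{Lin16} the two-sided bound on $K$ is imposed for $|y|<2$, without the factor $s(1-s)$, and only $0\le K\le M|y|^{-n-\gamma}$ is required further out. Theorem \ref{thm:main} covers this case. Multiply the equation by $s(x)(1-s(x))$ and redefine the kernel for $|y|\ge2$ by \eqref{eq:K} with $a=\lambda$. This changes the right-hand side by at most $C(1+M/\gamma)(2\|u\|_{L^\infty})^{p(x)-1}$.
\end{rem}

\subsection{Known results}
The closest earlier work is that of Lindgren \cite{Lin16}. He proved H\"older estimates for these equations under the additional hypotheses
$$
s(x)<s_1<1,\qquad p(x)<p_1<\infty,\qquad p(x)(1-s(x))>1+\tau\ \text{ where }p(x)<2,
$$
with $\tau>0$ and with constants depending on $s_0,s_1,p_1$ and $\tau$. The last hypothesis excludes every singular equation with $s\ge1/2$. As he points out, his estimates are not uniform as $s\to1$. His proof adapts Silvestre's argument for $p=2$ \cite{Sil06}, and it was extended to double phase equations in \cite{DP19}. For $p=2$ and constant $s$, H\"older and Harnack estimates uniform as $s\to1$ are due to Caffarelli and Silvestre \cite{CS09}. See \cite{KL18} for orders that vary with the scale. We know of no earlier result of this kind for $p\ne2$ and rough kernels in non-divergence form.

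Equations in divergence form require a different symmetry of the kernel and are treated by energy methods \cite{DKP14,DKP16,Coz17}. Variable exponents are considered in that setting in \cite{CK21,Ok21}, under continuity assumptions. Much more is known for the fractional $p$-Laplacian itself, whose weak and viscosity solutions agree \cite{KKL19}. Sharp moduli of continuity are given in \cite{BLS18,BT25,Xia26}, and $C^{1,\alpha}$ estimates in \cite{GJS25,LOS26}. These results rely on translation invariance and do not apply to \eqref{eq:K}.

\subsection{Comments on the equation and the proof}
Suppose that $a$ depends on $y$ only through $\omega=y/|y|$, and let $\phi$ be smooth and bounded with $\nabla\phi(x)\ne0$. As $s\to1$, $-L\phi(x)$ tends to a positive multiple of
$$
\int_{|\omega|=1}|\nabla\phi\cdot\omega|^{p(x)-2}\,(D^2\phi\,\omega\cdot\omega)\,a(x,\omega)\,d\omega;
$$
compare \cite{IN10,Lin16}. An estimate uniform in $s$ therefore calls for an argument of Krylov--Safonov type \cite{KS80}. Moreover, for $n\ge2$ the ellipticity ratio of the limit grows like $p(x)$, so the limit is not uniformly elliptic under \eqref{eq:E}.

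We touch a supersolution from below by cusps $-|x-z|^{1/2}$. This device is due to Imbert and Silvestre \cite{IS16}, who built on \cite{Cab97,Sav07}. As in \cite{CS09}, a bound on the Hessian at a contact point is replaced by flatness on a suitable annulus. We add two observations. First, if the vertex $z$ is a point where the supersolution is large on a fixed proportion of every ball, then the long jumps have a favourable sign. The equation reduces to an inequality for means over small spheres, in which $s$ plays no role. Second, this inequality rules out contact at points where $p(x)$ is large. For small $s$ we measure sets on about $1/s_0$ dyadic scales at once. A related idea appears in \cite{KM17} for linear operators.

\section{Viscosity solutions}\label{sec:visc}
Elements of $L^\infty(\R^n)$ are taken to be bounded Borel functions. We write
$$
J_p(t)=|t|^{p-2}t,\qquad \delta_xu(y)=u(x+y)-u(x).
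$$
When a point $x$ is fixed, $s$ and $p$ stand for $s(x)$ and $p(x)$. Unless stated otherwise, $c$ and $C$ are positive universal constants. Since $p\ge p_0$, factors such as $C$, $p$ and $C^p$ can be absorbed in a factor $C^{p-1}$, and $X^{p-1}+Y^{p-1}\le(C\max(X,Y))^{p-1}$ for $X,Y\ge0$. We use this without comment.

Let $d\omega$ be the normalized surface measure on the unit sphere $\Sph$. Given $p\ge p_0$ and an even Borel function $a:\R^n\to[\lambda,\Lambda]$, put
$$
S_t[w]=\int_{\Sph}J_p(w(t\omega))\,a(t\omega)\,d\omega.
$$
This quantity is non-decreasing in $w$ and vanishes when $w$ is linear. All estimates for $S_t$ below are uniform in $a$.

\begin{lem}\label{lem:J}
Let $p\ge p_0$. For $X\in\R$ and $h\ne0$,
\begin{equation}\label{eq:J1}
c^{p-1}\le\frac{J_p(X+h)-J_p(X)}{h(|X|+|h|)^{p-2}}\le C^{p-1}.
\end{equation}
For $\xi\in\R^n$ and $h>0$,
\begin{equation}\label{eq:J2}
\int_\Sph\big(J_p(\xi\cdot\omega+h)-J_p(\xi\cdot\omega-h)\big)\,d\omega\le C^{p-1}h(|\xi|+h)^{p-2}.
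\end{equation}
In particular, if $w(y)\ge\xi\cdot y-h$ for $|y|=t$, then
\begin{equation}\label{eq:J3}
S_t[w]\ge-C^{p-1}h(t|\xi|+h)^{p-2}.
\end{equation}
\end{lem}
\begin{proof}
We may assume $|X|+|h|=1$. The quotient in \eqref{eq:J1} is then $(p-1)\int_0^1|X+\tau h|^{p-2}d\tau$. If $\tau_0$ minimizes $|X+\tau h|$ on $[0,1]$, then $\frac12|\tau-\tau_0|\le|X+\tau h|\le1$ there. This gives \eqref{eq:J1}.

Write $\xi=|\xi|e$ with $|e|=1$. Then $|e\cdot\omega|(|\xi|+h)\le|\xi\cdot\omega|+h\le|\xi|+h$, and $|e\cdot\omega|^{\min(p_0,2)-2}$ is integrable on $\Sph$. Hence \eqref{eq:J2} follows from \eqref{eq:J1}. Finally, \eqref{eq:J3} follows from \eqref{eq:J2} since $S_t[\xi\cdot y]=0$.
\end{proof}

If $\phi$ is $C^2$ near $x$ and $\xi=\nabla\phi(x)\ne0$, then by \eqref{eq:J2} the mean of $|J_p(\delta_x\phi(y))-J_p(\xi\cdot y)|$ over $|y|=t$ is $O(t^p)$ as $t\to0$. This function is therefore integrable against $K(x,\cdot)$ near the origin, and the principal value in the next definition exists.

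\begin{de}
Let $D$ be open and let $u\in L^\infty(\R^n)$ be lower semicontinuous in $D$. A \emph{lower test function} at $x\in D$ is a function $\phi\in C^2(\overline{B_r(x)})$, where $\overline{B_r(x)}\subset D$, such that
$$
\phi(x)=u(x),\qquad\phi\le u\text{ in }B_r(x),\qquad\nabla\phi(x)\ne0.
$$
Let $\phi_r$ equal $\phi$ in $B_r(x)$ and $u$ elsewhere. We say that $Lu\ge f$ in $D$ in the viscosity sense if $L\phi_r(x)\ge f(x)$ for all such $x$, $r$ and $\phi$. We say that $Lu\le f$ if $L(-u)\ge-f$.
\end{de}

No condition is imposed at critical points of test functions. Our results thus apply to solutions in the sense of \cite{Lin16}. The next statement is the counterpart of \cite[Proposition 1]{Lin16}, which goes back to \cite{CS09}.

\begin{prop}\label{prop:pw}
Suppose that $Lu\ge f$ in $D$ and that $\phi$ is a lower test function at $x$, with gradient $\xi$. Then $(J_p(\delta_xu(y))-J_p(\xi\cdot y)\chi_{B_1}(y))K(x,y)$ is integrable. Moreover $Lu(x)$ exists, and
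$$
-Lu(x)=\pv\int_{\R^n}J_p(\delta_xu(y))K(x,y)\,dy\le-f(x).
$$
\end{prop}
\begin{proof}
Since $K(x,\cdot)$ is even, for all small $r$ we have
$$
\int_{\R^n}\big(J_p(\delta_x\phi_r(y))-J_p(\xi\cdot y)\chi_{B_1}(y)\big)K(x,y)\,dy\le-f(x),
$$
and the integral converges absolutely. As $r\searrow0$, $\phi_r$ increases to $u$. The claim follows by monotone convergence.
\end{proof}

The class of operators is invariant under scaling. Suppose that $Lu\ge-F^{p-1}$, and let $0<r\le1$ and $A>0$. Then $v(x)=u(x_0+rx)/A$ satisfies
\begin{equation}\label{eq:scale}
\tilde Lv\ge-r^{sp}(F/A)^{p-1}\ge-(r^{s_0}F/A)^{p-1},
\end{equation}
where $\tilde L$ has coefficient $a(x_0+rx,ry)$ and exponents $s(x_0+rx)$, $p(x_0+rx)$.

We write $v\in\Sc(D,F)$ if $v\in L^\infty(\R^n)$, $v\ge0$ in $D$, and for some operator satisfying \eqref{eq:K} and \eqref{eq:E},
$$
Lv\ge-F^{p(x)-1}\quad\text{and}\quad\int_{\R^n}v_-(x+y)^{p(x)-1}K(x,y)\,dy\le F^{p(x)-1}\qquad\text{in }D.
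$$
The second condition scales in the same way as the first.

\section{H\"older regularity}\label{sec:holder}
The proof of Theorem \ref{thm:main} rests on a growth lemma, Lemma \ref{lem:key}. We first prove two facts about spherical means. Throughout, $e$ is a unit vector and
$$
Q_b(y)=e\cdot y+b(e\cdot y)^2-\tfrac9{16}|y|^2.
$$

\begin{lem}\label{lem:Q}
There are universal constants $p_1\ge\max(2,p_0)$, $b_1\ge100$ and $c_0\in(0,1)$ such that
$$
S_t[Q_b]\ge c_0^{p-1}t^p\qquad\text{for }0<t\le1/b_1
$$
in each of the following cases: {\rm(i)} $b=3/4$ and $p\ge p_1$; {\rm(ii)} $b=b_1$ and $p\ge p_0$.
\end{lem}
\begin{proof}
Put $\tau=|e\cdot\omega|$ and $g=b\tau^2-9/16$. Pairing $\omega$ with $-\omega$ gives $S_t[Q_b]=\frac12t^{p-1}\int_\Sph\mathcal D\,a(t\omega)\,d\omega$, where
$$
\mathcal D=J_p(\tau+tg)-J_p(\tau-tg)=(p-1)\int_{-tg}^{tg}|\tau+z|^{p-2}\,dz
$$
has the sign of $g$.

(i) Let $p\ge2$ and $t\le1/100$. Where $g<0$ we have $\tau^2<3/4$, so $\tau+t|g|\le0.88$. Where $\tau\ge0.95$ we have $g\ge1/10$. Therefore
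$$
\int_\Sph\mathcal D\,a\,d\omega\ge(p-1)t\left(c\,(0.95)^{p-2}-2\Lambda\,(0.88)^{p-2}\right).
$$
This proves (i) for $p_1$ large.

(ii) For $p\ge p_1$ use (i) and $Q_{b_1}\ge Q_{3/4}$. Let $p_0\le p\le p_1$. Since $g\ge-1$, \eqref{eq:J2} shows that the negative part of $\mathcal D$ has integral at most $Ct$. Where $\tau\ge1/2$ we have $b_1/8\le g\le1/t$, so $\mathcal D\ge cb_1t$. Neither constant depends on $b_1$, and it suffices to take $b_1$ large.
\end{proof}

For $q\ne0$, Taylor's formula gives
$$
\tfrac1q\left(|y-e|^{-q}-1\right)=e\cdot y+\tfrac{q+2}2(e\cdot y)^2-\tfrac12|y|^2+O(|y|^3).
$$
We use this with the exponents $-1/2$ and $2b_1-2$, and from now on $q=2b_1-2$. There is a universal $t_0\le1/b_1$ such that, for $|y|\le t_0$,
\begin{equation}\label{eq:taylor}
2-2|y-e|^{1/2}\ge Q_{3/4}(y),\qquad|y-e|^{-q}-1\ge q\,Q_{b_1}(y).
\end{equation}

\begin{lem}\label{lem:flat}
There are universal $N\ge1$ and $\mu>0$ with the following property. Let $p_0\le p\le p_1$, $0<s<1$ and $0<\e\le1/N$. Suppose that $w$ is a bounded Borel function, that $w(y)\ge e\cdot y-|y|^2$ in $B_\e$, and that
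$$
\int_0^\e\left(S_t[w]-t^p\right)\frac{dt}{t^{1+sp}}\le0.
$$
Then there is $\ell\in(0,\e]$ such that, for every unit vector $\nu$,
$$
\left|\{y\in B_\ell:\ y\cdot\nu>\ell/2,\ w(y)\le e\cdot y+N\ell^2\}\right|\ge\mu\ell^n.
$$
\end{lem}
\begin{proof}
By \eqref{eq:J3}, $S_t[w]\ge S_t[e\cdot y-|y|^2]\ge-Ct^p$, so the integral is well defined. Splitting it dyadically, we find $\ell\le\e$ for which the integral over $(\ell/2,\ell)$ is non-positive. On this interval the weight varies by a factor of at most $2^{1+p_1}$. Hence $W=J_p(w)-J_p(e\cdot y-|y|^2)\ge0$ satisfies
$$
\int_{B_\ell\setminus B_{\ell/2}}W\,dy\le C\ell^{n+p}.
$$
Define $\mu$ by $3\mu=|\{y\in B_1:y_1>1/2\}|$, and choose $\eta=\eta(n)>0$ with $|\{y\in B_1:|y_1|<\eta\}|\le\mu$. Suppose that $y\in B_\ell$, $|e\cdot y|\ge\eta\ell$ and $w(y)>e\cdot y+N\ell^2$. Since $N\ell^2\le\ell$, \eqref{eq:J1} gives
$$
W(y)\ge J_p(e\cdot y+N\ell^2)-J_p(e\cdot y)\ge cN\ell^p.
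$$
For $N$ large, such points occupy at most $\mu\ell^n$ of the annulus. The cap $\{y\in B_\ell:y\cdot\nu>\ell/2\}$ lies in the annulus and has measure $3\mu\ell^n$. The lemma follows.
\end{proof}

For a Borel set $E$ and $\sigma>0$ define
$$
\Theta_\sigma(E;z,r)=\sigma\int_1^\infty\frac{|E\cap B_{rt}(z)|}{|B_{rt}|}\,\frac{dt}{t^{1+\sigma}}.
$$
This is an average of the densities of $E$ in the balls about $z$ of radius at least $r$. The next proposition localizes the equation.

\begin{prop}\label{prop:loc}
Let $\theta_1\in(0,1)$, $0<\e\le\theta_1/4$ and $M\ge1$. There are $H\ge2M$ and $F_0\in(0,1)$, depending only on $\theta_1,\e,M$ and universal constants, with the following property. Let $v\in\Sc(B_9,F_0)$ have a lower test function at $x\in B_9$, and let $v(x)\le M$. Suppose that for some $z$
$$
0<d:=|x-z|\le4,\qquad\Theta_{sp}(\{v\ge H\};z,d)\ge\theta_1.
$$
Then for every $k\ge1$ the function $w(y)=\delta_xv(dy)/(k\sqrt d)$ satisfies
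\begin{equation}\label{eq:loc}
\int_0^\e\left(S_t[w]-(c_0/2)^{p-1}t^p\right)\frac{dt}{t^{1+sp}}\le0,
\end{equation}
where $S_t$ is formed with $p=p(x)$ and $a(y)=a(x,dy)$.
\end{prop}
\begin{proof}
By homogeneity it suffices to treat $k=1$. Put $E=\{v\ge H\}$, $\sigma=sp$ and $\rho=\e d$. For $t\ge1$ we have $B_{2dt}(x)\supset B_{dt}(z)$, so $\Theta_\sigma(E;x,2d)\ge2^{-n}\theta_1$. Removing $B_\rho(x)$ from $E$ lowers this quantity by at most $(\e/2)^n\le2^{-n}\theta_1/4$. By Fubini's theorem,
$$
\int_{|y|>\rho}\frac{\chi_E(x+y)}{|y|^{n+\sigma}}\,dy=(n+\sigma)\int_\rho^\infty\frac{|E\cap B_t(x)\setminus B_\rho(x)|}{t^{n+\sigma+1}}\,dt\ge\frac{c\,\theta_1}{\sigma(2d)^\sigma}.
$$
Since $v(x)\le M\le H/2$,
$$
J_p(\delta_xv(y))\ge(H/2)^{p-1}\chi_E(x+y)-(2M)^{p-1}-(2v_-(x+y))^{p-1}.
$$
Integrating, and using $\sigma\le p$, we obtain
\begin{multline*}
\int_{|y|>\rho}J_p(\delta_xv)K\,dy\\
\ge\frac{1-s}{p\,d^\sigma}\left(c\,\theta_12^{-p}(H/2)^{p-1}-C\e^{-p}(2M)^{p-1}\right)-(2F_0)^{p-1}.
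\end{multline*}
As $d^\sigma\le4^p$, we can fix $H$ so that the first term on the right is at least $2(1-s)(1+2^{p-1})$ for every $p\ge p_0$. Proposition \ref{prop:pw} then gives
$$
\pv\int_{|y|<\rho}J_p(\delta_xv)K\,dy\le(1+2^{p-1})\left(F_0^{p-1}-2(1-s)\right).
$$
The left-hand side equals
$$
n|B_1|\,s(1-s)\,d^{\frac{p-1}2-sp}\int_0^\e S_t[w]\,\frac{dt}{t^{1+sp}}.
$$
If $s\le1/2$, the right-hand side is negative and \eqref{eq:loc} follows. If $s>1/2$, then $d^{sp-(p-1)/2}\le4^p$, and so
$$
\int_0^\e S_t[w]\,\frac{dt}{t^{1+sp}}\le\frac{(CF_0)^{p-1}}{1-s}\le p\,\e^{-p}(CF_0)^{p-1}\int_0^\e t^p\,\frac{dt}{t^{1+sp}}.
$$
This gives \eqref{eq:loc} for $F_0$ small.
\end{proof}

\begin{lem}[Growth lemma]\label{lem:key}
For each $\theta\in(0,1)$ there are $H>1$ and $F_0\in(0,1)$, depending only on $\theta$ and universal constants, with the following property. If $v\in\Sc(B_9,F_0)$ and
$$
\Theta_\sigma(\{v\ge H\};0,1)\ge\theta\qquad\text{for all }\sigma\ge s_0,
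$$
then $v>1$ in $\overline{B_1}$.
\end{lem}
\begin{proof}
We choose $\theta_1$, $\e$ and $M$ below, in this order, depending only on $\theta$ and universal constants. Then $H$ and $F_0$ are given by Proposition \ref{prop:loc}. Let $E=\{v\ge H\}$, and suppose that $\min_{\overline{B_1}}v\le1$.

\medskip\noindent{\bf Step 1: The vertices.}
Letting $\sigma\to\infty$ gives $|E\cap B_1|\ge\theta|B_1|$. Put
$$
E'=\{z\in E\cap B_1:\ |E\cap B_t(z)|\ge\theta_1|B_t|\text{ for all }0<t\le4\}.
$$
By the Besicovitch covering theorem, $|(E\cap B_1)\setminus E'|\le C\theta_1$. Fix $\theta_1\le4^{-n}\theta$ so small that $|E'|\ge\theta|B_1|/2$. For $z\in B_1$ and $t\ge1$ we have $B_{4t}(z)\supset B_t$, so $\Theta_\sigma(E;z,4)\ge\theta_1$ for $\sigma\ge s_0$. For $d\le4$, $\Theta_\sigma(E;z,d)$ is an average of $\Theta_\sigma(E;z,4)$ and of the densities at radii in $[d,4]$. Hence
\begin{equation}\label{eq:thick}
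\Theta_\sigma(E;z,d)\ge\theta_1\qquad\text{for }z\in E',\ 0<d\le4,\ \sigma\ge s_0.
\end{equation}

Let $\e=\min\{t_0,1/N,\theta_1/4,1/(5C_1)\}$, where $C_1$ is the universal constant in \eqref{eq:grad} below. Let $A=4\cdot40^q$. We claim that
\begin{equation}\label{eq:layer}
|E'|\le C_\theta\,|\{m<v\le4Am\}\cap B_3|\qquad\text{whenever }1\le m\le\frac M{4A},
\end{equation}
where $C_\theta$ depends only on $\theta$ and universal constants, and not on $M$. Granting this, take $M=(4A)^I$ and add \eqref{eq:layer} for $m=(4A)^j$, $0\le j<I$. We get $I\theta|B_1|/2\le C_\theta|B_3|$, which is false for $I$ large. So it remains to prove \eqref{eq:layer}.

Fix $m$. The set $Z=\{v\le m\}\cap\overline{B_3}$ is compact and meets $\overline{B_1}$. In Steps 2--4 we fix $z\in E'$ and put $r=\dist(z,Z)$. Then $0<r<2$, $B_r(z)\subset B_3$, and $v>m$ in $B_r(z)$.

\medskip\noindent{\bf Step 2: A barrier.}
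We show that
\begin{equation}\label{eq:barrier}
\min_{\overline{B_{r/20}(z)}}v\le Am.
\end{equation}
Suppose not, and let $\Psi(x)=\min\{4m(r/|x-z|)^q,Am\}$. The truncation is active only for $|x-z|\le r/40$. Let $x$ minimize $v-\Psi$ over $\overline{B_{3r}(z)}\subset B_9$. Evaluating at a point of $Z$ nearest to $z$ shows that the minimum is at most $-3m$. On the other hand, $v-\Psi>0$ in $\overline{B_{r/20}(z)}$, and $v-\Psi\ge-2m$ in $\overline{B_{3r}(z)}\setminus B_{2r}(z)$. Hence
$$
r/20<d:=|x-z|<2r<4,\qquad\Psi(x)\ge3m,\qquad v(x)\le Am.
$$
With $e=(z-x)/d$, minimality and \eqref{eq:taylor} give
$$
\delta_xv(dy)\ge\Psi(x)\left(|y-e|^{-q}-1\right)\ge q\Psi(x)\,Q_{b_1}(y)\qquad\text{for }|y|\le\e.
$$
By \eqref{eq:thick}, Proposition \ref{prop:loc} applies with $k=q\Psi(x)/\sqrt d\ge1$. Since $w\ge Q_{b_1}$, \eqref{eq:loc} contradicts Lemma \ref{lem:Q}(ii).

\medskip\noindent{\bf Step 3: Sliding cusps.}
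Let $V=E'\cap B_{r/20}(z)$, and define $k\ge1$ by $2k\sqrt{r/20}=Am$. For $\zeta\in V$ put $\phi_\zeta=-2k|\cdot-\,\zeta|^{1/2}$, and choose a point $x=x(\zeta)$ minimizing $v-\phi_\zeta$ over $\overline{B_r(z)}$. Let $d=|x-\zeta|$. By \eqref{eq:barrier},
$$
v(x)+2k\sqrt d\le(1+\sqrt2)Am<3Am.
$$
Thus $d<9r/20$ and $x\in B_{r/2}(z)$. Also $d>0$, because $v(\zeta)\ge H$. With $e=(\zeta-x)/d$, \eqref{eq:taylor} gives
$$
w(y):=\frac{\delta_xv(dy)}{k\sqrt d}\ge Q_{3/4}(y)\ge e\cdot y-|y|^2\qquad\text{for }|y|\le\e.
$$
Proposition \ref{prop:loc}, with $\zeta$ in place of $z$, gives \eqref{eq:loc}. In view of Lemma \ref{lem:Q}(i), \emph{this forces $p(x)<p_1$}.

We can therefore apply Lemma \ref{lem:flat}. Put $\rho=\rho(\zeta)=\ell d\le\e d$ and $\xi=\nabla\phi_\zeta(x)=ke/\sqrt d$. For each unit vector $\nu$, the points $y\in B_\rho$ with
\begin{equation}\label{eq:flat}
y\cdot\nu>\rho/2,\qquad\delta_xv(y)\le\xi\cdot y+N|\xi|\rho^2/d
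\end{equation}
form a set of measure at least $\mu\rho^n$. At these points $v(x+y)\le v(x)+2k\sqrt d\le4Am$. Since $B_\rho(x)\subset B_{3r/4}(z)$, we conclude that
\begin{equation}\label{eq:G}
|G\cap B_\rho(x)|\ge\mu\rho^n,\qquad G:=\{m<v\le4Am\}\cap B_{3r/4}(z).
\end{equation}

\medskip\noindent{\bf Step 4: From contact points to vertices.}
Keep the notation of Step 3. Suppose that $\zeta'\in V$ has contact point $x(\zeta')=x+h$ with $|h|<\rho/4$. We show that
\begin{equation}\label{eq:two}
\zeta'\in B_{\rho/\e}(x)\cup B_{C\rho}(\zeta).
\end{equation}
Assume $d':=|x-\zeta'|\ge\rho/\e$, and let $\xi'=\nabla\phi_{\zeta'}(x)$. In $B_\rho(x)$ we have $|D^2\phi_\zeta|\le C|\xi|/d$ and $|D^2\phi_{\zeta'}|\le C|\xi'|/d'$. For $y\in B_\rho$, the two minimum properties give
\begin{align*}
\delta_xv(y)&\ge\big(\phi_{\zeta'}(x+y)-\phi_{\zeta'}(x+h)\big)+\big(\phi_\zeta(x+h)-\phi_\zeta(x)\big)\\
&\ge\xi'\cdot(y-h)+\xi\cdot h-C\rho^2\left(|\xi|/d+|\xi'|/d'\right).
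\end{align*}
Choose $y$ as in \eqref{eq:flat}, with $\nu$ such that $\xi'-\xi=|\xi'-\xi|\nu$. Then $\nu\cdot(y-h)\ge\rho/4$, and comparing the two bounds for $\delta_xv(y)$ yields
\begin{equation}\label{eq:grad}
|\xi'-\xi|\le C_1\rho\left(|\xi|/d+|\xi'|/d'\right)
\end{equation}
with $C_1$ universal. By the choice of $\e$, the right-hand side is at most $(|\xi|+|\xi'|)/5$. Hence $|\xi'-\xi|\le|\xi|/2$. As $d=k^2/|\xi|^2$ and $d'=k^2/|\xi'|^2$, the distances $d$ and $d'$ are comparable, and \eqref{eq:grad} gives $|\xi'-\xi|\le C\rho|\xi|/d$. Finally, $\zeta-x=k^2\xi/|\xi|^3$ and $\zeta'-x=k^2\xi'/|\xi'|^3$. By the mean value theorem,
$$
|\zeta'-\zeta|\le Ck^2|\xi|^{-3}|\xi'-\xi|\le C\rho.
$$
This proves \eqref{eq:two}.

By Vitali's lemma, there are countably many disjoint balls $B_{\rho_i/20}(x_i)$, with $x_i=x(\zeta_i)$ and $\rho_i=\rho(\zeta_i)$, such that the balls $B_{\rho_i/4}(x_i)$ cover all the contact points. By \eqref{eq:two}, $|V|\le C\e^{-n}\sum_i\rho_i^n$. By \eqref{eq:G}, the uncentered maximal function of $\chi_G$ is at least $\mu/|B_1|$ on each of the disjoint balls. The weak $(1,1)$ inequality gives $\sum_i\rho_i^n\le C|G|$. Therefore
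\begin{equation}\label{eq:local}
|E'\cap B_{r/20}(z)|\le C\e^{-n}\,|\{m<v\le4Am\}\cap B_{3r/4}(z)|.
\end{equation}

\medskip\noindent{\bf Step 5: Summation.}
By Vitali's lemma again, choose $z_j\in E'$, with $r_j=\dist(z_j,Z)$, so that the balls $B_{r_j/100}(z_j)$ are disjoint and the balls $B_{r_j/20}(z_j)$ cover $E'$. If $y\in B_{3r_j/4}(z_j)$, then $r_j/4\le\dist(y,Z)\le2r_j$. Comparing volumes, we see that the overlap of the balls $B_{3r_j/4}(z_j)$ is bounded in terms of $n$. Adding the inequalities \eqref{eq:local} gives \eqref{eq:layer}.
\end{proof}

To apply the growth lemma we need one scale that works for all $\sigma\ge s_0$. It is found by a variant of the rising sun argument.

\begin{lem}\label{lem:sun}
For every Borel set $E$ there is $R\in[1,3^{1/s_0}]$ such that one of the sets $E$ and $\R^n\setminus E$ satisfies $\Theta_\sigma(\,\cdot\,;0,R)\ge1/4$ for all $\sigma\ge s_0$.
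\end{lem}
\begin{proof}
Passing to the complement if necessary, assume $\Theta_{s_0}(E;0,1)\ge1/2$. Let
$$
g(t)=\frac{|E\cap B_t|}{|B_t|}-\frac14,\qquad\Gamma(r)=\int_r^\infty\frac{g(t)}{t^{1+s_0}}\,dt.
$$
Then $\Gamma(1)\ge1/(4s_0)$ and $\Gamma(r)\le3r^{-s_0}/(4s_0)$. So $\Gamma$ attains a positive maximum over $[1,\infty)$ at some $R\le3^{1/s_0}$. This gives the claim for $\sigma=s_0$. For $\sigma>s_0$, Fubini's theorem gives
\[
\int_R^\infty\frac{g(t)}{t^{1+\sigma}}\,dt=(\sigma-s_0)\int_R^\infty\frac{\Gamma(R)-\Gamma(t)}{t^{1+\sigma-s_0}}\,dt\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize so that $\osc_{\R^n}u\le1$ and $F\le1$. Let $H$ and $F_0$ be the constants of Lemma \ref{lem:key} for $\theta=1/4$; they are universal. Fix $x_0\in B_1$ and write $\Omega(r)=\osc_{B_r(x_0)}u$. It suffices to show that
$$
\Omega(r)\le C_0r^\alpha\quad\text{for all }r=2^j,\ j\in\mathbb Z,\qquad\text{where }\alpha=\kappa s_0,
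$$
with universal constants $\kappa\le1/2$ and $C_0\ge27$.

Suppose this fails, and let $r$ be the largest dyadic radius with $\Omega(r)>C_0r^\alpha$. Then
$$
r^{s_0}\le r^\alpha<1/C_0,\qquad\Omega(rt)\le(2t)^\alpha\Omega(r)\quad\text{for }t\ge1.
$$
Let $U(x)=(u(x_0+rx)-\inf_{B_r(x_0)}u)/\Omega(r)$. Both $U$ and $1-U$ have infimum $0$ and supremum $1$ in $B_1$. Both are therefore bounded below in $\R^n$ by $1-(2\max(1,|x|))^\alpha$. By Lemma \ref{lem:sun}, after replacing $U$ by $1-U$ if necessary, there is $R\in[1,3^{1/s_0}]$ with
$$
\Theta_\sigma(\{U\ge1/2\};0,R)\ge1/4\qquad\text{for all }\sigma\ge s_0.
$$
The function $v(x)=1+2H\,U(Rx)$ thus satisfies the density hypothesis of Lemma \ref{lem:key}, and $\inf_{B_1}v\le1$. We reach a contradiction by showing that $v\in\Sc(B_9,F_0)$.

Apply the inequality $X^{2\kappa}-1\le2\kappa X$ to
$$
X=(2R\max(1,|x|))^{s_0/2}\le\sqrt6\,\max(1,|x|)^{s_0/2}.
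$$
This gives $v(x)\ge1-10\kappa H\max(1,|x|)^{s_0/2}$. If $40\kappa H\le1$, then $v\ge0$ in $B_{16}$. For $x\in B_9$ it follows that $v_-(x+y)=0$ when $|y|\le7$, and that $v_-(x+y)\le20\kappa H|y|^{s/2}$ otherwise. For any kernel \eqref{eq:K}, therefore,
$$
\int v_-(x+y)^{p-1}K(x,y)\,dy\le C(20\kappa H)^{p-1}s\int_1^\infty t^{-1-s(p+1)/2}\,dt\le(C\kappa H)^{p-1}.
$$
Fix $\kappa$ so small that also $C\kappa H\le F_0$.

Next, $(9rR)^{s_0}\le27/C_0\le1$, so $B_{9rR}(x_0)\subset B_2$. By \eqref{eq:scale}, $\tilde Lv\ge-\tilde F^{p-1}$ in $B_9$, where
$$
\tilde F=\frac{2H(rR)^{s_0}}{\Omega(r)}\le\frac{6H}{C_0}.
$$
Taking $C_0\ge6H/F_0$ completes the proof.
\end{proof}

\section{Harnack's inequality}
We begin with a weak Harnack inequality, which is valid for variable exponents.

\begin{prop}\label{prop:weak}
There are $H>1$, $F_1\in(0,1)$, $\gamma_0>0$ and $C$, depending only on $s_0$ and universal constants, such that every $v\in\Sc(B_9,F_1)$ with $\inf_{B_1}v\le1$ satisfies
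$$
|\{v\ge H\}\cap B_1|<\tfrac12|B_1|,\qquad|\{v>t\}\cap B_1|\le Ct^{-\gamma_0}\quad\text{for all }t>0.
$$
\end{prop}
\begin{proof}
If $|E\cap B_1|\ge|B_1|/2$ and $\sigma\ge s_0$, then
$$
\Theta_\sigma(E;0,1)\ge\frac\sigma{2(n+\sigma)}\ge\frac{s_0}{2(n+1)}.
$$
So the first inequality follows from Lemma \ref{lem:key}.

For the second we use the growing ink-spots lemma \cite[Lemma 2.1]{IS16}, in the following form. Let $E\subset E^*\subset B_1$ be open sets with $|E|\le|B_1|/2$. Suppose that every ball $B\subset B_1$ with $|B\cap E|>|B|/2$ lies in $E^*$. Then $|E|\le(1-c_n)|E^*|$, where $c_n>0$ depends only on $n$.

Let $E_j=\{v>H^j\}\cap B_1$ for $j\ge0$. If $B_r(x_0)\subset B_1$, then $H^{-j}v(x_0+r\,\cdot)\in\Sc(B_9,F_1)$. By the first inequality, the pair $E_{j+1}\subset E_j$ satisfies the hypotheses above. Hence $|E_j|\le(1-c_n)^j|B_1|$, and the claim follows.
\end{proof}

The proof of Theorem \ref{thm:harnack} follows the scheme of \cite{CS09}, with a separate argument for small $s$.

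\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $s_*=\frac12(1-1/p_0)$. Let $H,F_1,\gamma_0$ be the constants of Proposition \ref{prop:weak} for $s_0=s_*$; they are universal. We prove, for every constant $s\in(0,1)$, that
\begin{equation}\label{eq:claim}
u\in\Sc(B_9,F_1),\quad Lu\le F_1^{p-1}\text{ in }B_9,\quad u(0)\le1\quad\Longrightarrow\quad\sup_{B_{1/2}}u\le C.
\end{equation}
This is enough. Indeed, the function in the theorem belongs to $\Sc(B_{3/2},F+CT)$. After scaling, \eqref{eq:claim} gives $u(x')\le C(u(x)+F+T)$ for $x\in B_1$ and $|x'-x|<1/36$, and we iterate this along segments.

Let $\gamma=\max\{n/\gamma_0,n/(p_0-1)\}$, and let $A$ be the maximum of $(1-|x|)^\gamma u(x)$ over $\overline{B_1}$, attained at $x_0$. We must bound $A$, and may assume $A>2$. Then $d=1-|x_0|\in(0,1)$ and $U:=u(x_0)=Ad^{-\gamma}$. With a universal $C_2\ge1$,
\begin{equation}\label{eq:up}
u(x_0+y)\le A(d-|y|)^{-\gamma}\le U\left(1+C_2|y|/d\right)\qquad\text{for }|y|\le d/2.
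\end{equation}

We first bound the tail of $u_+$. Let $\beta=\max\{2,p_0/(p_0-1)\}$ and $\phi=|\cdot-\,x_0|^\beta$, and let $x$ minimize $u+\phi$ over $\overline{B_3(x_0)}$. Comparison with the origin gives $u(x)+\phi(x)<2<U$. Hence $\varrho=|x-x_0|\in(0,2)$, and Proposition \ref{prop:pw} applies at $x$. Put
$$
P(y)=-\delta_x\phi(y)\ \text{ for }|y|\le1,\qquad P(y)=-2-u_-(x+y)\ \text{ for }|y|>1.
$$
Then $P\le\delta_xu$ and $P\le2$. For $t\le1$ use \eqref{eq:J3} with $\xi=-\nabla\phi(x)$ and $h=\beta^2t^2(\varrho+t)^{\beta-2}$. Since $t|\xi|+h$ is comparable to $t(\varrho+t)^{\beta-1}$ and $\beta(p-1)\ge p$,
$$
S_t[P]\ge-C^{p-1}t^p(\varrho+t)^{\beta(p-1)-p}\ge-C^{p-1}t^p.
$$
Together with the bound on $u_-$, this gives $\pv\int J_p(P)K\,dy\ge-C^{p-1}$. Hence
$$
\int_{\R^n}\big(J_p(\delta_xu)-J_p(P)\big)K(x,y)\,dy\le C^{p-1}.
$$
The bracket is non-negative. It is at least $\frac12(u(x+y)/2)^{p-1}$ wherever $u(x+y)$ exceeds a universal constant. Also $|y|\le3(1+|x+y|)$, and $s\int(1+|z|)^{-n-sp}dz\le C$. It follows that
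$$
s(1-s)\int_{\R^n}\frac{u_+(z)^{p-1}}{(1+|z|)^{n+sp}}\,dz\le C^{p-1}.
$$
Now let $\rho=\eta d$ with $0<\eta\le1/20$. For $x'\in B_1$ and $|y|\ge\rho$ we have $1+|x'+y|\le3|y|/\rho$. Therefore
\begin{equation}\label{eq:tail}
\rho^{sp}\int_{|y|\ge\rho}u_+(x'+y)^{p-1}K(x',y)\,dy\le C^{p-1}\rho^{-n}\le\left(C\eta^{-\gamma}U/A\right)^{p-1}.
\end{equation}

\medskip\noindent{\bf Case 1: $s<s_*$.}
The function $A(1-|x|)^{-\gamma}$ touches $u$ from above at $x_0\ne0$, with non-zero gradient. By Proposition \ref{prop:pw}, applied to $-u$,
$$
-1\le\pv\int_{\R^n}J_p(\delta_{x_0}u)K(x_0,y)\,dy.
$$
Since $sp\le(p-1)/2$, \eqref{eq:up} bounds the part over $B_\rho$ from above by $(C\eta U)^{p-1}\rho^{-sp}$. Outside $B_\rho$ we use \eqref{eq:tail} and
$$
J_p(\delta_{x_0}u(y))\le2u_+(x_0+y)^{p-1}-(U/2)^{p-1},\qquad\int_{|y|\ge\rho}K\,dy\ge\frac cp\,\rho^{-sp}.
$$
Multiplying by $\rho^{sp}\le1$, we find
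$$
(cU)^{p-1}\le1+(C\eta U)^{p-1}+\left(C\eta^{-\gamma}U/A\right)^{p-1}.
$$
As $1\le U/A$, this gives $1\le C\max\{\eta,\eta^{-\gamma}/A\}$. Choosing $\eta$ small and universal, we obtain $A\le C$.

\medskip\noindent{\bf Case 2: $s\ge s_*$.}
Take $\eta=1/(20C_2H)$ and
$$
v(x)=1+2H\left(1-u(x_0+\rho x)/U\right).
$$
By \eqref{eq:up}, $v\ge0$ in $B_{10}$. Also $v(0)=1$ and $v_-(x)\le2Hu_+(x_0+\rho x)/U$. By \eqref{eq:scale} and \eqref{eq:tail}, $v\in\Sc(B_9,C/A)$. Proposition \ref{prop:weak}, applied to $u$, gives
$$
|\{u>U/2\}\cap B_1|\le CU^{-\gamma_0}\le CA^{-\gamma_0}d^n\le CA^{-\gamma_0}|B_\rho|.
$$
If $A$ exceeds a universal constant, then $v\in\Sc(B_9,F_1)$ and $v\ge H$ on at least half of $B_1$. This contradicts Proposition \ref{prop:weak} applied to $v$. Thus $A\le C$, and \eqref{eq:claim} follows.
\end{proof}

\section{Large exponents and examples}
Theorem \ref{thm:large} is proved by comparison with $|x|^\alpha$. This idea is familiar from $p$-superharmonic functions with $p>n$ and from the H\"older infinity Laplacian \cite{CLM12}.

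\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $p\ge2$, and constants depend only on $n,\lambda,\Lambda,\alpha$ and $s_0$. Let $W(y)=1-|y-e|^\alpha$. We first show that, for $p$ large and any kernel \eqref{eq:K},
\begin{equation}\label{eq:W}
\pv\int_{\R^n}J_p(W(y))K(x,y)\,dy\ge c^{p-1}.
\end{equation}

For $0<t\le1$ and $\tau=|e\cdot\omega|$, the two values $W(\pm t\omega)$ are $X$ and $-Y$, where
$$
X=1-(1-2t\tau+t^2)^{\alpha/2},\qquad Y=Y(t,\tau)=(1+2t\tau+t^2)^{\alpha/2}-1.
$$
Note that $X\ge-Y$. The functions $(X-Y)/t^2$ and $Y/t$ extend continuously to $(t,\tau)\in[0,1]^2$. The first is positive when $\tau=1$. The second is non-negative and strictly increasing in $\tau$. By compactness, there are $0<\tau_0<\tau_1<1$ such that
$$
X-Y\ge ct^2\ \text{ for }\tau\ge\tau_0,\qquad Y(t,\tau_1)\ge(1+c)Y(t,\tau_0),\qquad Y(t,\tau_1)\ge ct.
$$
Where $X<Y$ we have $|X|\le Y\le Y(t,\tau_0)$ and $Y-X\le Ct^2$. Pairing $\omega$ with $-\omega$, we get for $p$ large
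$$
S_t[W]\ge(p-1)t^2\left(cY(t,\tau_1)^{p-2}-CY(t,\tau_0)^{p-2}\right)\ge c^{p-1}t^p.
$$
So the part of the integral in \eqref{eq:W} over $B_1$ is at least $c^{p-1}$.

For $|y|\ge1$ we have $W(y)\ge-\vartheta|y|^{s_0}$, where $\vartheta=\sup_{t\ge1}((1+t)^\alpha-1)t^{-s_0}<1$. Fix $\vartheta'\in(\vartheta,1)$. Then $W(y)\ge\vartheta'|y|$ in a fixed neighbourhood of $e$. Hence
$$
\int_{|y|\ge1}J_p(W)K\,dy\ge s(1-s)\left(c(\vartheta')^{p-1}-C\vartheta^{p-1}\right)\ge0
$$
for $p$ large. This proves \eqref{eq:W} for $p\ge p_*$.

Normalize so that $\osc_{\R^n}u\le1$ and $F\le1$. Let $z\in B_1$ and $k\ge2$. The function $u+k|\cdot-\,z|^\alpha$ attains its minimum over $\R^n$ at some $x\in B_1(z)$. If $d=|x-z|>0$, then $\delta_xu(dy)\ge kd^\alpha W(y)$ for all $y$, with $e=(z-x)/d$. Proposition \ref{prop:pw} and \eqref{eq:W} give
$$
1\ge(ck)^{p-1}d^{\alpha(p-1)-sp}\ge(ck)^{p-1},
$$
which is false for $k$ large. For such $k$ the minimum is attained at $z$. Thus $u(z)\le u(x')+k|x'-z|^\alpha$ for all $z\in B_1$ and $x'\in\R^n$.
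\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By the monotonicity of $J_p$, a bounded function that is continuous in $D$ and satisfies $Lu=0$ pointwise in $D$ is a viscosity solution there.

For (a) and (b) we take $u=g$ in $B_1$, $u=2$ in $B_R\setminus B_1$ and $u=-M$ outside $B_R$, with $g$, $R$ and $M$ chosen below. Put
$$
I_1(x)=\pv\int_{|y|<R}\frac{J_p(\delta_xu(y))}{|y|^{n+sp}}\,dy,\qquad I_2(x)=\int_{|y|\ge R}\frac{J_p(\delta_xu(y))}{|y|^{n+sp}}\,dy.
$$
Suppose that $-I_1/I_2\in[\lambda/\Lambda,\Lambda/\lambda]$ in a ball $B_r$, $r\le1/2$. Then there are $a_1(x),a_2(x)\in[\lambda,\Lambda]$ with $a_1I_1+a_2I_2=0$. Let $a(x,y)=a_1(x)$ for $|y|<R$ and $a(x,y)=a_2(x)$ otherwise. Then $Lu=0$ in $B_r$, and $u(rx/2)$ is a solution in $B_2$.

(a) Take $g=|x|^\alpha$ and $R=2$, and choose $M>0$ so that $I_2(0)=-I_1(0)<0$. Since $\alpha(p-1)>sp$, the integrals converge absolutely and are continuous near the origin, by dominated convergence. So a suitable $r$ exists. Multiplying the resulting solution by a constant proves (a).

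(b) Take $g=\arctan(kx_1)$, $R=2^{1/s}$ and $M=2$. Let $x\in B_{1/2}$ and $p\le2$. For $|y|<1/2$ with $y_1\ne0$, the numbers $\delta_xu(\pm y)$ have opposite signs, and the logarithm of the ratio of their moduli is $O_k(|y|)$. Hence
$$
|J_p(\delta_xu(y))+J_p(\delta_xu(-y))|\le C_k(p-1)|y|.
$$
For $|y|\ge1/2$ we have $c_k\min(1,|y_1|)\le|\delta_xu(y)|\le4$. So, for fixed $k$ and as $p\to1$, $I_1$ and $I_2$ converge uniformly in $B_{1/2}$ to the corresponding integrals of $\operatorname{sign}(\delta_xu(y))|y|^{-n-s}$, restricted to $|y|\ge1/2$. These limits are continuous in $x$ and independent of $k$. At the origin they equal $n|B_1|/(2s)$ and $-n|B_1|/(2s)$. We can therefore choose $r$ independent of $k$, and then $p_k\in(1,1+1/k)$, so that the construction applies. The resulting solutions equal $\arctan(krx_1/2)$ in $B_2$.

(c) Let $u=(\e^2+|x|^2)^{-1/2}$ in $B_3$ and $u=M$ elsewhere. Then $\Delta u<0$ in $B_3$. Let $L_s$ be the operator with $p=2$, $a=\lambda$ and constant order $s$. For $M$ large, $L_{1/2}u<0$ in $B_2$. For each $x\in B_2$, $L_su(x)$ is continuous in $s$ and tends to a positive multiple of $-\Delta u(x)$ as $s\to1$. Hence $L_{s(x)}u(x)=0$ for some $s(x)\in(1/2,1)$. On the other hand, $\sup_{B_1}u/\inf_{B_1}u\ge1/\e$.
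\end{proof}

\end{document}
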